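\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline{v}}
\newcommand{\wv}{\widetilde{v}}
\newcommand{\wo}{\widetilde{\omega}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\curl}{\operatorname{curl}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\d}{\mathrm{d}}

\begin{document}

\title[]{A short proof of continuous loss of Sobolev regularity for the 3D incompressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeong, Mart\'inez-Zoroa and O\.za\'nski showed that, for each $s\in(0,3/2)$, some arbitrarily small vorticity in $H^s(\R^3)$ generates a unique classical solution of the Euler equations whose optimal Sobolev exponent at time $t$ equals $(s-ct)/(1+ct)$. We give a short proof of the full theorem, including the endpoint regularity and uniqueness. The growth takes place in an exact periodic solution, where it is a statement about a passive scalar. One elementary stability lemma serves both to move this solution to $\R^3$ and to glue its rescaled copies. Uniqueness follows from the $L^2$ energy estimate.
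\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

This note concerns the motion of an ideal incompressible fluid filling $\R^3$,
\begin{equation}\label{euler}
\p_t v+v\cdot\nabla v+\nabla P=0,\qquad \div v=0 .
\end{equation}
The vorticity $\omega:=\curl v$ obeys
\begin{equation}\label{vort}
\p_t\omega+v\cdot\nabla\omega=\omega\cdot\nabla v,
\end{equation}
and it determines the velocity through the Biot--Savart integral
\begin{equation}\label{bs}
v(x)=v[\omega](x):=\int_{\R^3}\mathcal K(x-y)\times\omega(y)\,\d y,\qquad \mathcal K(x):=-\frac{x}{4\pi|x|^3}.
\end{equation}

For vorticity in $H^s$, the problem is locally well posed if $s>3/2$ \cite{Kato,KP}, and Bourgain and Li \cite{BL1,BL2} proved that it is strongly ill posed if $s=3/2$. Below this threshold, early examples of loss of regularity were periodic $(2+\frac12)$-dimensional flows; see Bardos and Titi \cite{BT}, who used the shear flows of DiPerna and Majda \cite{DM}, and also \cite{EM,JY}. In the whole space, Luo \cite{Luo} obtained norm inflation for all $s\in(-1,3/2)$.

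In two dimensions, Jeong \cite{J} found Euler solutions whose $W^{1,p}$ regularity deteriorates continuously, and C\'ordoba, Mart\'inez-Zoroa and O\.za\'nski \cite{CMO} found solutions whose $H^s$ regularity jumps down at $t=0$. Both kinds of loss also occur for the SQG equation \cite{CMO_SQG,CMX}. Continuous loss in $H^s(\R^3)$, for every $s\in(0,3/2)$, is a theorem of Jeong, Mart\'inez-Zoroa and O\.za\'nski \cite{JMO}. Theirs is the only proof known to us, and our aim is to give a simpler one.

As in \cite{JMO}, the first task is to produce smooth solutions that grow at a precisely known rate. The next statement takes the place of \cite[Theorem~1]{JMO}. Given $s$ and $c$, we write
\[
\sigma(t):=\frac{s-ct}{1+ct}.
\]

\begin{thm}[Smooth solutions with a sharp growth rate]\label{thm_block}
Let $s\in(0,3/2)$. There are $c\in(0,s/8)$ and $\gamma>0$, depending only on $s$, with the following property. For each large $N$, \eqref{euler} has a smooth solution $v_N$ on $[0,1]$ whose vorticity $\omega_N$ satisfies
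\begin{gather}
\supp\omega_N(t)\subset B(0,N^{-1}),\qquad \|\omega_N(t)\|_{L^\infty}\lesssim\log N,\label{block1}\\
\|\omega_N(t)\|_{\dot H^\beta}\sim(\log N)^{\gamma(\beta-s)-1}\,N^{(t+1/c)(\beta-\sigma(t))}\label{block2}
\end{gather}
for all $t\in[0,1]$ and $\beta\in[s/2,2]$.
\end{thm}

Since $c<s/8$, we have $\sigma(t)\in[s/2,s]$ for $t\in[0,1]$. Thus, as $N\to\infty$, the norm in \eqref{block2} tends to zero for $\beta=\sigma(t)$ and to infinity for larger $\beta$. The solution that loses regularity is assembled from infinitely many $\omega_N$, and it lies in the following class, taken from \cite[Definition~2]{JMO}.

\begin{defn}[Classical solution]\label{def_sol}
A \emph{classical solution} on $[0,T]$ is a vector field $\omega$ that belongs to $C([0,T];L^p)$ for some $p\in(3,\infty)$ and to $C^1([0,T];C^2(K))$ for all compact $K\subset\R^3$, and for which \eqref{vort}--\eqref{bs} hold at each point.
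\end{defn}

The main theorem of \cite{JMO}, with the time of existence normalized to $1$, reads as follows.

\begin{thm}[Continuous loss of Sobolev regularity]\label{thm_main}
Let $s\in(0,3/2)$ and $\varepsilon>0$, and let $c>0$ be as in Theorem~\ref{thm_block}. There is a divergence-free $\omega_0$ with $\|\omega_0\|_{H^s}\le\varepsilon$ for which \eqref{vort} has exactly one classical solution $\omega$ on $[0,1]$ with $\omega(0)=\omega_0$. At every $t\in[0,1]$ this solution satisfies
\[
\omega(t)\in H^{\frac{s-ct}{1+ct}},\qquad\text{while}\qquad \omega(t)\notin H^\beta\quad\text{whenever }\beta>\frac{s-ct}{1+ct}.
\]
\end{thm}

\subsection{Ideas of the proof}

We keep the scenario of \cite{JMO}, which in turn builds on \cite{CMO_SQG}. A cellular flow with strain of order $\log N$ acts on a small packet that sits at a hyperbolic point and oscillates in the contracting direction. Copies of the resulting solution are then placed far apart, as in \cite{BL1,CMO,JMO}. The proof is shortened by three changes in how this scenario is justified.

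First, we treat the cellular flow and the packet together as one \emph{exact} solution. If $U(x_1,x_2)$ is a steady planar Euler flow and $\theta(x_1,x_2,\tau)$ is a scalar transported by $U$, then $U+\theta e_3$ solves \eqref{euler}. Vortex stretching at a hyperbolic point is a familiar feature of $(2+\frac12)$-dimensional flows, see \cite[Section~10]{EM} and \cite{JY}. The $\dot H^\beta$ norm of the vorticity of the packet is $\|\theta\|_{\dot H^{1+\beta}}$, and each derivative of $\theta$ grows like $e^{\tau}$. This accounts for the exponent in Theorem~\ref{thm_main}, since
\[
1+\sigma(t)=\frac{1+s}{1+ct}.
\]
The packet acts neither on itself nor on $U$, so these interactions need no estimates.

Second, we cut this periodic solution off at a radius $R$, which creates an error of size $R^{-1}$ on a set of volume about $R^3$. The resulting bound is large in $L^2$, but it is $R^{-1/2}$ in $L^6$. We therefore estimate the velocity error in $L^6$ only, and recover its derivatives by interpolating with the usual a priori bound. On a time interval of length $\log N$ all losses are fixed powers of $N$, and we absorb them by choosing $R$ last. The closest precedent is the work of Luo \cite{Luo}, who approximates a thin vortex ring by a steady planar flow carrying a passive scalar, and upgrades a low-order error bound by a bootstrap. Our stability estimate (Lemma~\ref{lem_stab}) replaces the oscillatory Biot--Savart estimates of \cite{JMO} and its separate error analyses for the background, the perturbation and the gluing.

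Third, we prove uniqueness by comparing an arbitrary solution with the smooth solutions $v^n$ built from the first $n$ blocks, and never with the rough solution itself. The remaining blocks are chosen after $v^n$, so their energy can be made small enough to beat the Gronwall factor of $v^n$. Comparison with a sequence of smooth solutions is a known device in weak--strong uniqueness, used for example by Chemin \cite{Ch} for the Navier--Stokes equations.

\subsection{Organization of the paper}
Section~\ref{sec_prelims} lists the textbook facts that we use and proves the stability lemma. Section~\ref{sec_block} contains the proof of Theorem~\ref{thm_block}, and Section~\ref{sec_gluing} deduces Theorem~\ref{thm_main} from it. No result of \cite{JMO} is used.

\section{Preliminaries}\label{sec_prelims}

\subsection{Notation}
We write $\|\cdot\|_p$ for the norm of $L^p(\R^3)$ and $\|f\|_{C^m}:=\sum_{j\le m}\|\nabla^jf\|_\infty$, where tensors carry the Euclidean norm. Implicit constants may depend on $s$, on the order of differentiation and on the Lebesgue exponent, but not on $N$, $R$ or time. The Leray projection $\PP:=I-\nabla\Delta^{-1}\div$ is bounded on $L^2$ and on $L^6$. We fix a smooth $\chi\colon[0,\infty)\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$.

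\subsection{Smooth solutions}
By a \emph{smooth solution} of \eqref{euler} on $[0,T]$ we mean one that lies in $C^1([0,T];H^m)$ for every $m$. Each divergence-free $v_0\in\bigcap_mH^m$ launches a unique smooth solution. It can be continued as long as $\|\nabla v\|_\infty$ stays bounded, and
\begin{equation}\label{apriori}
\|v(t)\|_{H^m}\le\|v_0\|_{H^m}\exp\Big(C_m\int_0^t\|\nabla v\|_\infty\Big),\qquad m\ge3;
\end{equation}
see \cite{Kato,KP} or \cite[Chapter~3]{MB}.

\subsection{Cauchy formula}
Suppose that $v$ and $\nabla v$ are continuous on $\R^3\times[0,T]$, that $\div v=0$, and that $|v|\le C(1+|x|)$. Then the flow $\eta$ of $v$ consists of volume-preserving diffeomorphisms, and every $C^1$ solution of \eqref{vort} satisfies $\omega(\eta(y,t),t)=\nabla\eta(y,t)\,\omega(y,0)$. Consequently
\begin{equation}\label{cauchy}
\supp\omega(t)=\eta(\supp\omega(0),t),\qquad|\supp\omega(t)|=|\supp\omega(0)|.
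\end{equation}

\subsection{Two inequalities}
Splitting $\mathcal K$ at $|x|=1$, and using Young's inequality and Plancherel's theorem, one gets
\begin{equation}\label{bs_est}
\|v[f]\|_{H^1}+\|v[f]\|_\infty\lesssim\|f\|_1+\|f\|_p,\qquad p\in(3,\infty).
\end{equation}
The field $v[f]$ is divergence free, and $\curl v[f]=f$ if $\div f=0$. We also need the Gagliardo--Nirenberg inequality
\begin{equation}\label{gn}
\|w\|_{C^4}\lesssim\|w\|_6^{4/5}\|w\|_{H^{24}}^{1/5}.
\end{equation}
To check it, split $w$ at a frequency $\kappa\ge1$. Bernstein's inequality gives $\|w\|_{C^4}\lesssim\kappa^{9/2}\|w\|_6+\kappa^{-18}\|w\|_{H^{24}}$, and we take $\kappa^{45/2}\sim\|w\|_{H^{24}}/\|w\|_6$.

\subsection{Stability estimate}

\begin{lem}[Stability]\label{lem_stab}
There is an absolute constant $C_*$ with the following property. Let $\ov\in\bigcap_mC^1([0,T];H^m)$ be divergence free, with
\[
\p_t\ov+\PP(\ov\cdot\nabla\ov)=\PP F,\qquad 1+\|\nabla\ov\|_\infty\le\Lambda\qquad\text{on }[0,T],
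\]
and suppose that
\[
\delta:=C_*e^{C_*\Lambda T}\,\sup_{[0,T]}\|F\|_6^{4/5}\,\sup_{[0,T]}\|\ov\|_{H^{24}}^{1/5}<1 .
\]
Then the smooth solution $v$ of \eqref{euler} with $v(0)=\ov(0)$ exists on $[0,T]$, and $\|v-\ov\|_{C^4}\le\delta$ there.
\end{lem}

\begin{proof}
Let $w:=v-\ov$, and consider any interval $[0,T']\subset[0,T]$ on which $v$ exists and $\|\nabla w\|_\infty\le1$. There $\|\nabla v\|_\infty\le\Lambda$. Since $\div(v\cdot\nabla w)=\div(w\cdot\nabla v)$, the equation for $w$ can be written as
\[
\p_tw+v\cdot\nabla w=(I-\PP)(w\cdot\nabla v)-\PP(w\cdot\nabla\ov+F),\qquad w(0)=0 .
\]
Testing with $|w|^4w$ gives $\frac{\d}{\d t}\|w\|_6\le C\Lambda\|w\|_6+C\|F\|_6$. By Gronwall's inequality and \eqref{apriori},
\[
\|w\|_6\le e^{C\Lambda T}\sup_{[0,T]}\|F\|_6,\qquad\|w\|_{H^{24}}\le\|v\|_{H^{24}}+\|\ov\|_{H^{24}}\le2e^{C\Lambda T}\sup_{[0,T]}\|\ov\|_{H^{24}} .
\]
Now \eqref{gn} yields $\|w\|_{C^4}\le\delta<1$ on $[0,T']$, if $C_*$ is large enough. By continuity and the continuation criterion, we may take $T'=T$.
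\end{proof}

\section{Proof of Theorem~\ref{thm_block}}\label{sec_block}

Let $N$ be large, and put
\[
L:=\log N,\qquad M:=N^{8/s}\ge N^5 .
\]
We work with cells of unit size and with a time variable $\tau\in[0,L]$, and rescale at the end.

\subsection{The periodic solution}
Let $\psi:=\sin x_1\sin x_2$ and
\[
U:=\curl(\psi e_3)=(\sin x_1\cos x_2,\,-\cos x_1\sin x_2,\,0).
\]
Then $U\cdot\nabla U+\nabla Q=0$, where $Q:=\frac14(\cos2x_1+\cos2x_2)$. The operator norm of $\nabla U$ is at most $|\cos x_1\cos x_2|+|\sin x_1\sin x_2|\le1$. We write $x'=(x_1,x_2)$ and let $\theta(x',\tau)$ be the solution, on the torus $\T^2=[-\pi,\pi]^2$, of
\begin{equation}\label{theta}
\p_\tau\theta+U\cdot\nabla\theta=0,\qquad\theta(x',0)=\frac{1}{NM}\,\chi(N^2|x'|)\sin(Mx_2).
\end{equation}
The flow of $U$ preserves area, and $|U|\le|x'|$. Hence, for $\tau\in[0,L]$, the function $\theta(\tau)$ has mean zero and
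\begin{equation}\label{theta_supp}
|\supp\theta(\tau)|\le\pi N^{-4},\qquad\supp\theta(\tau)\subset\{|x'|\le N^{-2}e^\tau\}\subset\{|x'|\le N^{-1}\}.
\end{equation}

\begin{lem}[Growth of the scalar]\label{lem_theta}
For all $\tau\in[0,L]$ and $m\ge0$,
\[
\|\theta(\tau)\|_{C^m}\lesssim(NM)^{-1}(Me^\tau)^m,\qquad\|\p_2\theta(\tau)\|_{L^2(\T^2)}\gtrsim N^{-3}e^\tau .
\]
\end{lem}

\begin{proof}
The upper bound is clear for $m=0$, and it holds at $\tau=0$ because $M\ge N^2$. When we differentiate \eqref{theta} $m$ times, exactly $m$ terms pair $\nabla U$ with $\nabla^m\theta$. Thus, along the trajectories of $U$,
\[
\frac{\d}{\d\tau}|\nabla^m\theta|\le m|\nabla^m\theta|+C_m\|\theta\|_{C^{m-1}} .
\]
By induction on $m$ we get $\frac{\d}{\d\tau}\big(e^{-m\tau}|\nabla^m\theta|\big)\lesssim(NM)^{-1}M^{m-1}e^{-\tau}$, and integration gives the upper bound.

For the lower bound, set $z:=e^{-\tau}\p_2\theta$. On the disc $\{|x'|\le N^{-2}/2\}$ we have $z(0)=N^{-1}\cos(Mx_2)$, so $\|z(0)\|_{L^2(\T^2)}\gtrsim N^{-3}$. Moreover
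\[
\p_\tau z+U\cdot\nabla z=e^{-\tau}\big(\sin x_1\sin x_2\,\p_1\theta+(\cos x_1\cos x_2-1)\,\p_2\theta\big).
\]
By \eqref{theta_supp} and the upper bound with $m=1$, the right-hand side is $O(N^{-3})$ and is supported in a set of area $O(N^{-4})$. Its $L^2$ norm is therefore $O(N^{-5})$, and
\[
\|z(\tau)\|_{L^2(\T^2)}\ge\|z(0)\|_{L^2(\T^2)}-CLN^{-5}\gtrsim N^{-3}.\qedhere
\]
\end{proof}

\subsection{Localization}
Since $\theta$ has mean zero, we can define $A:=(-\p_2,\p_1,0)\Delta^{-1}\theta$ on $\T^2$. From now on we view $\theta$ and $A$ as periodic functions on $\R^3$ that do not depend on $x_3$, so that $\curl A=\theta e_3$. The kernel of $\nabla\Delta^{-1}$ is integrable on $\T^2$, so Lemma~\ref{lem_theta} and \eqref{theta} give
\begin{equation}\label{crude}
\|\theta\|_{C^m}+\|A\|_{C^m}\lesssim(NM)^{m-1}\quad(m\ge1),\qquad\|\p_\tau A\|_\infty\lesssim1 .
\end{equation}
For a radius $R\ge1$ to be chosen, let $g:=\chi(|x|/R)$ and $h:=\chi(2|x|/R)$, and note that $gh=h$. Our approximate solution is
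\[
\ov:=\curl(g\psi e_3+hA)=V+r,\qquad V:=gU+h\theta e_3,\qquad r:=\nabla g\times\psi e_3+\nabla h\times A .
\]
It is smooth, divergence free and supported in $\{|x|\le R\}$. By \eqref{crude}, for $m\ge1$,
\begin{equation}\label{Vr}
\|V\|_{C^m}\lesssim(NM)^{m-1},\qquad\|r\|_{C^m}\lesssim R^{-1}(NM)^{m-1},\qquad\|\p_\tau r\|_\infty\lesssim R^{-1}.
\end{equation}

Let $F:=\p_\tau\ov+\ov\cdot\nabla\ov+\nabla(g^2Q)$. The terms of $F$ that contain no derivative of a cutoff add up to
\[
g^2(U\cdot\nabla U+\nabla Q)+(h\,\p_\tau\theta+gh\,U\cdot\nabla\theta)e_3=0 .
\]
What remains is
\[
F=(V\cdot\nabla g)U+(V\cdot\nabla h)\theta e_3+2gQ\nabla g+\p_\tau r+\ov\cdot\nabla r+r\cdot\nabla V .
\]
By \eqref{Vr} with $m=1$, we have $|F|\lesssim R^{-1}$. Taking the supports into account, we find that on $[0,L]$
\[
\|F\|_6\lesssim R^{-1/2},\qquad\|\ov\|_{C^1}\lesssim1,\qquad\|\ov\|_{H^{24}}\lesssim R^{3/2}(NM)^{23}.
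\]
With $T=L$, the number $\delta$ of Lemma~\ref{lem_stab} thus satisfies
\[
\delta\lesssim N^{C}R^{-2/5}R^{3/10}(NM)^{23/5}\le N^C(NM)^5R^{-1/10},
\]
where $C>0$ is independent of $N$ and $R$. We now fix
\[
R:=\big(N^{C+1}(NM)^5\big)^{10}=N^b,\qquad b=b(s)>0,
\]
so that $\delta\lesssim N^{-1}$. For large $N$, Lemma~\ref{lem_stab} provides a smooth solution $v$ on $[0,L]$ with $v(0)=\ov(0)$ and
\begin{equation}\label{close}
\|v-\ov\|_{C^4}\le1 .
\end{equation}
In particular $\|v\|_{C^1}\lesssim1$, and particles move by at most $O(L)\ll R$. By \eqref{cauchy}, the vorticity $\Omega:=\curl v$ satisfies
\begin{equation}\label{Omega_supp}
\supp\Omega(\tau)\subset B(0,2R),\qquad\|\Omega(\tau)\|_\infty\lesssim1 .
\end{equation}

\subsection{Sobolev norms of the vorticity}
Set $f:=h\theta$, $\mu:=Me^\tau$ and $Z:=R^{3/2}N^{-3}M^{-1}$. By \eqref{theta_supp}, the support of $f$ has volume $O(R^3N^{-4})$. Also $f=\theta$ on $B(0,R/4)$, a ball containing $\gtrsim R^3$ disjoint cubes of side $2\pi$. Lemma~\ref{lem_theta} therefore gives
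\[
\|f\|_2\lesssim Z,\qquad\|f\|_{\dot H^1}\gtrsim Z\mu,\qquad\|f\|_{\dot H^3}\lesssim Z\mu^3 .
\]
For $\alpha\in[1,3]$, H\"older's inequality in Fourier space yields
\[
\|f\|_{\dot H^1}^{\alpha}\|f\|_2^{1-\alpha}\le\|f\|_{\dot H^\alpha}\le\|f\|_2^{1-\alpha/3}\|f\|_{\dot H^3}^{\alpha/3},
\]
and so $\|f\|_{\dot H^\alpha}\sim Z\mu^\alpha$. Next we write
\[
\Omega=(\p_2f,-\p_1f,\p_3f)+E,\qquad E:=\curl(gU+r+v-\ov)-\theta\,\p_3h\,e_3 .
\]
From \eqref{crude}--\eqref{close} and $R\ge(NM)^2$ we get $\|E\|_{C^2}\lesssim1$. As $E$ is supported in $B(0,2R)$, it follows that $\|E\|_{H^2}\lesssim R^{3/2}$. On the other hand, for $\beta\in[s/2,2]$, the $\dot H^\beta$ norm of $(\p_2f,-\p_1f,\p_3f)$ is
\[
\|f\|_{\dot H^{1+\beta}}\sim Z\mu^{1+\beta}\ge R^{3/2}N^{-3}M^{s/2}=NR^{3/2}.
\]
Thus $E$ is negligible for large $N$, and
\begin{equation}\label{Omega_norm}
\|\Omega(\tau)\|_{\dot H^\beta}\sim R^{3/2}N^{-3}M^\beta e^{(1+\beta)\tau},\qquad\tau\in[0,L],\quad\beta\in[s/2,2].
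\end{equation}

\subsection{Rescaling}
We define $\lambda$ by
\[
\lambda^{\frac32-s}=L^2R^{3/2}N^{-3}M^s=L^2R^{3/2}N^5 .
\]
Then $v_N(x,t):=L\lambda^{-1}v(\lambda x,Lt)$ is a smooth solution on $[0,1]$, with vorticity $\omega_N(x,t)=L\,\Omega(\lambda x,Lt)$. Since $\lambda\ge RN^3$, \eqref{block1} follows from \eqref{Omega_supp}. By \eqref{Omega_norm},
\[
\|\omega_N(t)\|_{\dot H^\beta}=L\lambda^{\beta-\frac32}\|\Omega(Lt)\|_{\dot H^\beta}\sim L^{-1}(\lambda M)^{\beta-s}N^{(1+\beta)t}.
\]
Finally, $\lambda M=L^\gamma N^{1/c}$, where
\[
\gamma:=\frac{4}{3-2s},\qquad\frac1c:=\frac8s+\frac{3b+10}{3-2s}.
\]
In particular $c\in(0,s/8)$. Since $(\beta-s)/c+(1+\beta)t=(t+1/c)(\beta-\sigma(t))$, this proves \eqref{block2}.\qed

\section{Gluing}\label{sec_gluing}

We turn to Theorem~\ref{thm_main}. By Theorem~\ref{thm_block} and \eqref{bs_est}, as $N\to\infty$,
\begin{gather}
\sup_{t\in[0,1]}\|\omega_N(t)\|_{H^{\sigma(t)}}+\|v_N(0)\|_2\to0,\label{small}\\
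\|\omega_N(t)\|_{H^\beta}\to\infty\qquad\text{for each }t\in[0,1]\text{ and }\beta\in(\sigma(t),2].\label{large}
\end{gather}
We will choose numbers $N_n$ and $D_n$, and use the translated blocks
\[
u_n(x,t):=v_{N_n}(x-D_ne_1,t),\qquad\zeta_n:=\curl u_n,\qquad n\ge1 .
\]
We denote by $v^n$ the smooth solution with initial velocity $\sum_{j\le n}u_j(0)$, and we put $w_n:=v^n-v^{n-1}-u_n$.

\medskip
\noindent\texttt{Step 1.} We choose the parameters so that each $v^n$ exists on $[0,1]$ and $w_n$ is small.

\medskip
Start from $v^0=0$ and $D_0=0$. Suppose that $v^0,\dots,v^{n-1}$ exist on $[0,1]$, and let
\[
\Lambda_n:=\max_{k<n}\,\sup_{[0,1]}\|\nabla v^k\|_\infty .
\]
By \eqref{small}, we can take $N_n\ge2^n$ so large that
\begin{equation}\label{choice_N}
\sup_{t\in[0,1]}\|\zeta_n(t)\|_{H^{\sigma(t)}}\le\varepsilon2^{-n},\qquad\|u_n(0)\|_2\le2^{-n}e^{-\Lambda_n}.
\end{equation}
These norms do not depend on $D_n$.

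To choose $D_n$, we apply Lemma~\ref{lem_stab} with
\[
\ov=v^{n-1}+u_n,\qquad F=v^{n-1}\cdot\nabla u_n+u_n\cdot\nabla v^{n-1}.
\]
The norms $\|\nabla\ov\|_\infty$, $\|\ov\|_{H^{24}}$ and $\|F\|_2$ are bounded independently of $D_n$. A smooth solution on $[0,1]$ traces out a compact subset of every $H^m$, so it tends to zero as $|x|\to\infty$, together with its spatial derivatives, uniformly in time. Hence, as $D_n\to\infty$, we have $\sup_{[0,1]}\|F\|_\infty\to0$, and consequently $\sup_{[0,1]}\|F\|_6\to0$. We can therefore fix $D_n\ge D_{n-1}+2$ such that $v^n$ exists on $[0,1]$ and
\begin{equation}\label{choice_D}
\|w_n\|_{C^4}+\|u_n\|_{C^4(B(0,n))}\le2^{-n}\qquad\text{on }[0,1].
\end{equation}

The balls $B(D_je_1,N_j^{-1})$, $j\ge1$, have total volume less than $1$. By \eqref{cauchy}, each of $\curl v^n$, $\curl v^{n-1}$ and $\zeta_n$ has support of volume at most $1$ at every time. Thus $|\supp\curl w_n|\le3$, and \eqref{choice_D} gives
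\begin{equation}\label{err}
\|\curl w_n\|_{H^2}+\|\curl w_n\|_p\lesssim2^{-n}\qquad\text{on }[0,1],\quad p\in[1,\infty).
\end{equation}

\medskip
\noindent\texttt{Step 2.} The $v^n$ converge to the velocity of a classical solution.

\medskip
By \eqref{choice_D}, the sequence $v^n=\sum_{j\le n}(u_j+w_j)$ converges in $C([0,1];C^4_{\rm loc})$ to a field $v$. Its vorticity is
\begin{equation}\label{series}
\omega:=\curl v=\sum_{n\ge1}\zeta_n+\sum_{n\ge1}\curl w_n .
\end{equation}
By \eqref{block1}, $\|\zeta_n\|_p\lesssim N_n^{-3/p}\log N_n$. Together with \eqref{err}, this shows that both series converge in $C([0,1];L^p)$ for every $p\in[1,\infty)$. Using \eqref{bs_est} to pass to the limit in $v^n=v[\curl v^n]$, we obtain $v=v[\omega]$. By the vorticity equation for $v^n$, the sequence $\p_t\curl v^n$ converges in $C([0,1];C^2_{\rm loc})$ to $\omega\cdot\nabla v-v\cdot\nabla\omega$. So $\omega$ is a classical solution. Its initial value $\omega_0=\sum_n\zeta_n(0)$ is divergence free, $|\supp\omega_0|\le1$, and $\|\omega_0\|_{H^s}\le\varepsilon$ by \eqref{choice_N}.

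\medskip
\noindent\texttt{Step 3.} The optimal Sobolev exponent of $\omega(t)$ is $\sigma(t)$.

\medskip
Fix $t\in[0,1]$. By \eqref{choice_N} and \eqref{err}, both series in \eqref{series} converge absolutely in $H^{\sigma(t)}$, so $\omega(t)\in H^{\sigma(t)}$.

Suppose that $\omega(t)\in H^\beta$ for some $\beta>\sigma(t)$; we may assume that $\beta\le2$. Then $\sum_j\zeta_j(t)\in H^\beta$, by \eqref{err}. We recover $\zeta_n(t)$ by multiplying this sum by $\chi(|x-D_ne_1|)$, an operation bounded on $H^\beta$ uniformly in $n$. Hence $\sup_n\|\zeta_n(t)\|_{H^\beta}<\infty$, which contradicts \eqref{large}.

\medskip
\noindent\texttt{Step 4.} There is no other classical solution.

\medskip
Let $\wo\in C([0,T];L^p)$, where $T\le1$ and $p\in(3,\infty)$, be a classical solution with $\wo(0)=\omega_0$, and let $\wv:=v[\wo]$. It suffices to treat the case in which $\wo(t)\not\equiv0$ for all $t\in[0,T]$. Indeed, if $t_*>0$ were the first time at which $\wo$ vanishes identically, that case would give $\wo=\omega$ on $[0,t_*)$. Then $\omega(t_*)=0$ by continuity, contrary to Step~3.

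\medskip
\noindent\texttt{Step 4a.} The field $\wv$ is a finite-energy solution of \eqref{euler}.

\medskip
Definition~\ref{def_sol} imposes no bound on $\wv$, so we first check that the Cauchy formula applies. Write $\wv=a(t)+v_*$, where
\[
a(t):=\wv(0,t),\qquad v_*(x,t):=\int_{\R^3}\big(\mathcal K(x-y)-\mathcal K(-y)\big)\times\wo(y,t)\,\d y .
\]
The kernel here has $L^{p/(p-1)}_y$ norm $C_p|x|^{1-3/p}$, so $|v_*|\le C(1+|x|)$. Splitting $\wo$ into a compactly supported part and a part vanishing on a large ball shows that $v_*$ is divergence free and lies in $C([0,T];C^2_{\rm loc})$. By \eqref{vort}, each function $t\mapsto a(t)\cdot\nabla\wo_i(x,t)$ is then continuous. At any time $t_0$, the vectors $\nabla\wo_i(x,t_0)$, with $x\in\R^3$ and $i=1,2,3$, span $\R^3$, because a nonzero $L^p$ field cannot be constant in one direction. Choosing three of them that form a basis and solving for $a(t)$, we see that $a$ is continuous near $t_0$.

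Thus \eqref{cauchy} applies, and $|\supp\wo(t)|\le1$ for all $t$. By H\"older's inequality $\wo\in C([0,T];L^1\cap L^p)$, and \eqref{bs_est} gives $\wv\in C([0,T];H^1\cap L^\infty)$. Taking the divergence of \eqref{vort} shows that $\div\wo$ is transported by $\wv$. It therefore vanishes, and $\curl\wv=\wo$. The field
\[
\wv(t)-\wv(0)+\int_0^t\PP(\wv\cdot\nabla\wv)
\]
belongs to $L^2$, is divergence free, and is curl free by \eqref{vort}, so it is zero. In other words, $\wv\in C^1([0,T];L^2)$ and $\p_t\wv+\PP(\wv\cdot\nabla\wv)=0$.

\medskip
\noindent\texttt{Step 4b.} The $v^n$ converge to $\wv$.

\medskip
The difference $W:=\wv-v^n$ satisfies $\p_tW+\PP(\wv\cdot\nabla W+W\cdot\nabla v^n)=0$. We test this equation with $W$. The transport term drops out, since $\wv$ is bounded and divergence free and $W\in H^1$. This leaves
\[
\frac12\frac{\d}{\d t}\|W\|_2^2\le\|\nabla v^n\|_\infty\|W\|_2^2\le\Lambda_{n+1}\|W\|_2^2 .
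\]
Now $W(0)=\sum_{j>n}u_j(0)$, and $\Lambda_j\ge\Lambda_{n+1}$ for $j>n$. Hence \eqref{choice_N} gives
\[
\|\wv(t)-v^n(t)\|_2\le e^{\Lambda_{n+1}}\sum_{j>n}2^{-j}e^{-\Lambda_j}\le2^{-n},\qquad t\in[0,T].
\]
Letting $n\to\infty$, we conclude that $\wv=v$, and so $\wo=\omega$. This completes the proof of Theorem~\ref{thm_main}.\qed

\end{document}
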